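# Shake-up blockade and the charge gap in crystals of C$_{60}$ ions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of intramolecular shake-up on the charge gap of a molecular crystal is bounded rigorously, for any size of the crystal and any degeneracy of the multiplets. To first order, only the part of the hopping which links low lying multiplets can close the gap. When this part vanishes, a net repulsion of second order in the hopping, far below the bandwidth, suffices to make an insulator. Otherwise, the linear term is bounded in terms of the ground state transition probabilities, and it is found exactly for low spin fullerides with diagonal hopping on a bipartite lattice. In the two-triplet model of the fullerene anions, the blockade is shown to be complete, from 2 to 10 electrons, when the triplets are close in energy. At the splitting used for C$_{60}$, the C$_{60}^{4-}\leftrightarrow$ C$_{60}^{5-}$ amplitude, earlier reported to be zero, is shown not to vanish.

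&nbsp;

A charged C$_{60}$ molecule has a degenerate, partly filled shell, and the Coulomb interaction splits each charge state into multiplets. An electron which tunnels between two molecules can leave either of them excited. Only a fraction of the hopping amplitude is then left for the coherent motion of charge.

Guinea, González and Vozmediano [1] computed these multiplets numerically, within the two lowest empty triplets of a continuum model [2,3]. They reported a vanishing amplitude between the ground states of C$_{60}^{4-}$ and C$_{60}^{5-}$, and proposed it as the reason why K$_4$C$_{60}$ insulates. The step from the molecule to the crystal was qualitative. Similar selection rules have since been invoked for quantum dots and cobaltates [4].

Later work refined the multiplets [5], and traced the insulator to the joint action of the repulsion and the Jahn-Teller effect [6]. Orbital degeneracy was argued to enhance the hopping [7], and multiplet splittings to reduce it. For low spin molecules, Granath and Östlund [8] estimated gaps $U_{eff}-W/2$ for the tetraanion and $U_{eff}-2W/3$ for the trianion, where $W$ is the bandwidth. These estimates rest on formal perturbation theory.

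Rigorous results are scarce, because a gap of order one is a difference of extensive energies, and the neutral excitations may be gapless. Incompressibility was proved for lattice bosons by bounding world lines [9]. Recently, Grover [10] proved it for the one band Hubbard model when $U>2(1+\sqrt2)zt$, with $z$ the coordination number and $t$ the hopping. That model has no shake-up, and the repulsion must exceed the bare bandwidth.

In this work, we prove a criterion for the charge gap in which the bare hopping is replaced by its projection on the low lying multiplets. It covers insulators whose net repulsion is an arbitrarily small fraction of the bandwidth. We first determine when the model of Ref. [1] blocks the transfer of an electron, and then turn to the crystal.

The model has two flavors, $a$ and $b$, of $l=1$ orbitals, which occupy different spinor components. We label them by $\eta=\pm1$. The $m=1$ orbitals have densities proportional to $\sin^4(\theta/2)$ and $\cos^4(\theta/2)$, so that $\langle P_1\rangle=\mp1/2$ and $\langle P_2\rangle=1/10$. Higher multipoles vanish. By the Wigner-Eckart theorem, an interaction $\sum_Lv_LP_L(\cos\gamma)$ projects onto

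$$
U_0+A\,\eta\eta'\,\mathbf l\cdot\mathbf l'+B\,\mathbf q\cdot\mathbf q',\qquad U_0=v_0,\quad A=\frac{v_1}{4},\quad B=\frac{v_2}{100},\tag{1}
$$

where $\mathbf q$ is the quadrupole tensor with $q_0=3l_z^2-2$. We take $A,B\ge0$. For the Coulomb interaction, $v_L=E_C$. We leave $U_0$ free, in order to allow for the polarization of the neighbors.

Equation (1) agrees with the Coulomb integrals of Ref. [3]. The expression used in Ref. [1] exceeds it by $6E_C/25$ on pairs which are singlets in both spin and isospin. That term would be an exchange between different flavors, which the wavefunctions do not give.

Let $\mathbf D=\sum\eta\,\mathbf l=\mathbf L_a-\mathbf L_b$ and $\mathbf Q=\sum\mathbf q$. As $\mathbf l^2=2$ and $\mathbf q^2=10$, the hamiltonian of a molecule with $N$ electrons is

$$
h=\frac{U_0}{2}N(N-1)-(A+5B)N+J,\qquad J=\frac A2\mathbf D^2+\frac B2\mathbf Q^2+\Delta\,\Theta.\tag{2}
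$$

Here $\Theta=N_g-N_u$ mixes the flavors into a lower $t_{1u}$ and an upper $t_{1g}$ triplet, and $\Delta\ge0$. We write $E_N$ and $\kappa_N$ for the lowest eigenvalues of $h$ and $J$. The molecule has the following properties:

- **(i)** *If $\epsilon_0=A-15B-6\Delta>0$, then, for each $2\le N\le10$, all states with $L\neq0$ lie at least $\epsilon_0$ above the ground state. Since an electron carries $l=1$, all amplitudes between these ground states vanish.* For the Coulomb interaction, the condition is $\Delta<E_C/60$.

- **(ii)** *If $\Delta>A$, the amplitude between the lowest even $^3P$ level with $N=4$ and the lowest odd $^2P$ level with $N=5$ is not zero.* These are the ground multiplets found in Ref. [1] at $\Delta=0.3E_C$, where $A=0.25E_C$.

Both follow from two inequalities. As $L\le L_a+L_b$,

$$
\mathbf D^2=2\mathbf L_a^2+2\mathbf L_b^2-\mathbf L^2\ge(L_a-L_b)^2+L_a+L_b,
$$

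so that $\mathbf D^2\ge2$ whenever $L\ne0$. Next, $\mathbf L$ and $\mathbf Q$ generate Elliott's SU(3) [11]. In its representation $(p,r)$ one has $p-r\equiv N$ (mod 3), $L\le p+r$, and

$$
\mathbf Q^2=4(p^2+r^2+pr+3p+3r)-3L(L+1)\ge(p-r)^2+9(p+r).
$$

Thus $\mathbf Q^2\ge10$ unless $N$ is a multiple of three. Finally, $\|\Theta\|\le6$. For $L\ne0$ we obtain

$$
J\ge A-6\Delta\quad(N\equiv0\bmod3),\qquad J\ge A+5B-6\Delta\quad(\text{otherwise}).\tag{3}
$$

Now take the states of Table I with $2\le N\le10$. Each flavor is empty, full, in the $^4S$ term of $p^3$, or in the $^1S$ term of $p^2$ or $p^4$. The first three are SU(3) singlets. The last has $\mathbf Q^2=40$, and occurs at most once. In all these states $\mathbf D=0$ and $\langle\Theta\rangle=0$. Hence $\kappa_N\le0$ if $N\equiv0$ (mod 3), and $\kappa_N\le20B$ otherwise. Comparison with (3) proves (i).

These values are exact at $\Delta=0$. Indeed, $L=0$ requires $p$ and $r$ to be even [11], which gives $\mathbf Q^2\ge40$ unless $N\equiv0$ (mod 3).

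To prove (ii), fix $L_z=1$ and the largest $S_z$ in each of the two sectors. Parity makes $N_g$ even. The only states with $N_g=0$ are the determinant $\phi_4$, with three spins up and one spin down in $m=1$, and $\phi_5=c^\dagger\phi_4$. Here $c^\dagger$ creates a $t_{1u}$ electron with $m=0$ and spin down.

In $\phi_N$ we have $\langle\mathbf D^2\rangle=2N$ and $\mathbf Q^2=10$, so that $\langle J\rangle=NA+5B-N\Delta$. Any state of the sector orthogonal to $\phi_N$ has $N_g\ge2$, and therefore $\langle J\rangle\ge A+5B+(4-N)\Delta$. The second value is larger by $4\Delta-(N-1)A>0$.

Write a lowest state as $\psi_N=\cos\theta_N\,\phi_N+\sin\theta_N\,\chi_N$, with $\chi_N\perp\phi_N$ and $0\le\theta_N\le\pi/2$. It is the lower eigenvector of the $2\times2$ matrix of $J$ in $\phi_N,\chi_N$, whose smaller diagonal entry belongs to $\phi_N$. Hence $\theta_N<\pi/4$. Since $c^\dagger$ conserves $N_g$ and has norm one,

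$$
|\langle\psi_5|c^\dagger|\psi_4\rangle|\ge\cos(\theta_4+\theta_5)>0.
$$

The extra term of Ref. [1] is non-negative, respects the symmetries, and vanishes on $\phi_N$. So (ii) also holds for the hamiltonian used there.

We now consider a crystal $\Lambda$ of $V$ identical molecules, each with at most $z$ neighbors:

$$
H=\sum_xh_x+\sum_{\langle xy\rangle}T_{xy},\qquad T_{xy}=\sum_{i,j=1}^Mt^{ij}_{xy}\,c^\dagger_{xi}c_{yj}+h.c.\tag{4}
$$

The lattice and the hopping matrices are arbitrary, and $\bar t=\max\|T_{xy}\|$. The operator $h$ can be any finite dimensional hamiltonian which conserves $N$. It may include vibrations, with any cutoff.

Let $\mathcal E(\mathcal N)$ be the lowest energy with $\mathcal N$ electrons in all. The charge gap $\Gamma$ at filling $n$ is the length of the interval of $\mu$ in which $\mathcal N=nV$ minimizes $\mathcal E(\mathcal N)-\mu\mathcal N$. We call this interval the plateau. Note that $\mathcal E(nV+1)+\mathcal E(nV-1)-2\mathcal E(nV)\ge\Gamma$. The gap without hopping is $\Gamma_0$. It equals $U_{eff}=E_{n+1}+E_{n-1}-2E_n$ if $E_N$ is convex.

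Set $k=h-E_n-\mu(N-n)$. Divide the states of a molecule into orthogonal subspaces, or *classes*, invariant under $h$ and $N$, with projectors $\Pi_\sigma$. Class $0$ contains only states with $N=n$. One other class, $*$, is called heavy, and the rest are called light. Let $e_\sigma$ be the lowest value of $k$ in class $\sigma$. Each $T_{xy}$ is a sum of *channels*,

$$
\Pi^x_{\sigma'}\Pi^y_{\rho'}\,T_{xy}\,\Pi^x_\sigma\Pi^y_\rho .
$$

Sum their norms over $y,\rho,\sigma',\rho'$, and let $R$ be the maximum of this sum over $x$ and $\sigma\ne0$. For light $\sigma$, let $a_\sigma$ be the maximum over $x$ of the same sum, restricted to the channels in which no class is heavy. Thus $a_\sigma$ measures the hopping which survives shake-up. Our main result is:

- **(iii)** *Suppose that, for some $\epsilon$,*

$$
e_*\ge\epsilon>R,\qquad e_\sigma>a_\sigma+\frac{R^2}{\epsilon}\quad\text{for every light }\sigma.\tag{5}
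$$

*Then every ground state of $H-\mu\mathcal N$ has $\mathcal N=nV$.*

Nothing in (5) depends on $V$, and no gap to neutral excitations of the crystal is assumed. For the Hubbard model, with no heavy class, $a_\sigma=(1+\sqrt2)zt$, and (5) gives the threshold of Ref. [10].

The proof starts from a resummation of world lines, an idea taken from Refs. [9,10]. There the lines carry charge and do not branch. Here we must also follow the excited molecules which a moving charge leaves behind. The lines then branch and rejoin, and a different estimate is needed to sum them.

Let $K_Y$ be the sum of the $k_x$ and $T_{xy}$ within a set $Y$ of molecules, and $g(Y)$ its lowest eigenvalue. Write $K=K_\Lambda$ and $g=g(\Lambda)$. Add, to a ground state of $K_Y$, a ground state with $n$ electrons on every other molecule. The new bonds have zero expectation value, so

$$
g\le g(Y).\tag{6}
$$

Expand ${\rm Tr}[(\mathcal N-nV)e^{-\beta K}]$ in powers of the hopping, and the hopping into channels. The series converges absolutely, since the crystal is finite. A term is given by a set of *vertices*, each with an imaginary time, a bond and a channel, and by the class of each molecule at all other times.

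The vertices which touch a molecule cut its time circle into arcs. If there are none, the whole circle counts as one arc. An arc whose class is not $0$ is a *defect*, and the defects which adjoin a vertex are its *legs*. Every vertex has a leg, because a hop changes the charges of its two molecules. Vertices and defects form a graph, whose connected components we call *clusters*.

Consider a cluster $C$, with channels $T_1,\dots,T_m$ at times $\tau_1<\dots<\tau_m$, and put $\tau_0=0$, $\tau_{m+1}=\beta$. Between $\tau_j$ and $\tau_{j+1}$ it occupies a set $X_j$ of molecules, with $X_m=X_0$. Let $P_j$ project onto their classes, and let $\nu_j=\sum_{x\in X_j}(N_x-n)$.

In each term, $\mathcal N-nV$ is the sum of $\nu_0$ over the clusters. A term contains $C$ precisely when it has these vertices and defects, and no other vertex touches the defects. Summing over everything else at fixed $C$ gives

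$$
{\rm Tr}\big[(\mathcal N-nV)e^{-\beta K}\big]=\sum_C(-1)^m\,{\rm Tr}\big[\nu_m\,G_mT_m\cdots G_1T_1G_0\big],
$$

$$
G_j=P_j\exp\Big[-(\tau_{j+1}-\tau_j)\Big(\sum_{x\in X_j}k_x+K_{\Lambda\setminus X_j}\Big)\Big],\tag{7}
$$

where the sum over $C$ includes the integrals over its times.

The charge $\nu_j$ commutes with $G_j$, and $\nu_jT_j=T_j\nu_{j-1}$. So the trace vanishes if some $X_j$ is empty. In all other clusters, the total length of the defects is at least $\beta$.

Choose $\delta>0$ so small that (5) still holds for $e'_\sigma=e_\sigma-\delta$ and $\epsilon'=\epsilon-\delta$. By (6),

$$
\|G_j\|\le\exp\Big[-(\tau_{j+1}-\tau_j)\Big(g+\sum_{x\in X_j}e_{\sigma(x)}\Big)\Big].
$$

Also ${\rm Tr}\,e^{-\beta K}\ge e^{-\beta g}$. The thermal average therefore obeys

$$
|\langle\mathcal N-nV\rangle|\le{\rm const}\times e^{-\beta\delta}\sum_{x}\sum_{\sigma\ne0}S_{x\sigma},\tag{8}
$$

with a constant which depends on the crystal, but not on $\beta$. Here $S_{x\sigma}$ is the total weight of the clusters which have a defect of class $\sigma$ on molecule $x$ at time zero. A vertex has weight $\|T_j\|$, and a defect of class $\sigma$ and length $s$ has weight $e^{-e'_\sigma s}$.

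We show that $S_{x\sigma}\le1$ for large $\beta$, by uncovering the cluster one defect at a time, as is done in percolation. Treat the point $(x,0)$ as an extra vertex, with two legs and unit weight. At a stage $\mathcal P$, some vertices and defects are known. A leg of a known vertex is *open* if its other end is not yet known.

Let $S_m(\mathcal P)$ be the weight of the unknown part, summed over all clusters which extend $\mathcal P$ with at most $m$ new vertices. Put $S_{-1}=0$. We prove $S_m(\mathcal P)\le1$ by induction on $m$ and, for each $m$, on the number of open legs. If no leg is open, nothing can be added, and the claim holds.

Otherwise, pick an open leg, of class $\sigma$, taking a heavy one if possible. Follow it along its molecule, and let $\ell\le\beta$ be the distance to the first known vertex there. The defect either ends at that vertex, which closes two legs, or it ends at a new vertex $v$ at a distance $s<\ell$. By induction,

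$$
S_m(\mathcal P)\le e^{-e'_\sigma\ell}+\frac{1-e^{-e'_\sigma\ell}}{e'_\sigma}\sum_v\|T_v\|\,\sup_sS_{m-1}(\mathcal P+v).\tag{9}
$$

The sum runs over the bonds and channels which can end the leg. The first term is absent if the known vertex has no open leg to match. The right side is at most one whenever the sum is at most $e'_\sigma$. Since $T_{xy}$ is hermitian, $R$ and $a_\sigma$ bound the channel norms for legs in both directions of time.

For a heavy leg, the sum is at most $R<\epsilon'$, as required.

For a light leg, the channels with no heavy class contribute at most $a_\sigma$. In any other channel, $v$ has a heavy leg. As $\mathcal P$ had no open heavy legs, all those of $\mathcal P+v$ belong to $v$. Apply (9) to one of them. It can close only on $v$ itself, after going around the whole circle, so that

$$
S_{m-1}(\mathcal P+v)\le e^{-\beta\epsilon'}+R/\epsilon'.
$$

The sum in (9) is then at most $a_\sigma+R^2/\epsilon'+Re^{-\beta\epsilon'}$, which is below $e'_\sigma$ for large $\beta$. This completes the induction.

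By (8), $\langle\mathcal N\rangle\to nV$ as $\beta\to\infty$. The same holds for all nearby $\mu$, after a slight decrease of $\epsilon$. Except at finitely many $\mu$, the minimum of $\mathcal E(\mathcal N)-\mu\mathcal N$ is reached at a single $\mathcal N$, which must then be $nV$. So $nV$ is a minimizer throughout an open interval, and it is the only one inside that interval. This proves (iii).

The first consequence is an insulator due to shake-up, of the kind envisaged in Ref. [1]:

- **(iv)** *Let the molecule be given by (2), with $\epsilon_0>0$, and let $3\le n\le9$. On any lattice, and for any hopping matrices with $27z\bar t<\epsilon_0$,*

$$
\Gamma\ge\Gamma_0-\frac{2\,(27z\bar t\,)^2}{\epsilon_0}.\tag{10}
$$

To see this, use three classes: $L=0$ with $N=n$, $L=0$ with $N\ne n$, and the heavy class $L\ne0$. Then $R\le27z\bar t$. A single electron cannot link two states with $L=0$, so $a_\sigma=0$ for the light class.

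Let $e(N)=E_N-E_n-\mu(N-n)$. Take $\mu$ in the plateau of the uncoupled molecules, further than $R^2/\epsilon_0$ from its ends. Then $e(N)>R^2/\epsilon_0$ for all $N\ne n$, which is the condition on the light class. By (i), the heavy states with $2\le N\le10$ cost at least $\epsilon_0$. There are none with $N=0$ or $12$.

For $N=1$, note that $e(N)-\kappa_N$ is a quadratic polynomial in $N$. Interpolate it from $N=0,2,n$, and use $e(0),e(2)\ge0$ and $e(n)=\kappa_0=0$. This gives

$$
e(1)\ge\kappa_1-\frac{n-1}{2(n-2)}\,\kappa_2+\frac{\kappa_n}{n(n-2)}\ge(A+5B-\Delta)-20B-2\Delta\ge\epsilon_0.
$$

The points $12,10,n$ give the same bound for $e(11)$. So (iii) applies with $\epsilon=\epsilon_0$, and (10) follows.

For the tetraanion at $\Delta=0$, Table I gives $\Gamma_0=U_0-20B$, when this is positive. With Coulomb multipoles, the crystal insulates as soon as $U_0-E_C/5$ exceeds a constant times $(z\bar t)^2/E_C$. The ratio of this threshold to the bandwidth tends to zero with the hopping.

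When the ground states are linked, the gap has a term linear in the hopping. Let $F_i$ be $c_i^\dagger$, projected to act from the ground multiplet with $n$ electrons to that with $n+1$. Define

$$
Z_+=\max_{\varphi,\xi}\sum_i|\langle\varphi|F_i|\xi\rangle|^2,\qquad\lambda_+=\Big\|\sum_iF_i\otimes F_i^\dagger\Big\|,
$$

where $\varphi$ and $\xi$ are normalized. Define $Z_-$ and $\lambda_-$ in the same way, with $c_i$ and $n-1$. The $Z_\pm$ are the largest probabilities of adding or removing an electron without shake-up. They include the Franck-Condon factors, if $h$ contains vibrations.

- **(v)** *Let $E_N$ be strictly convex. Take $t^{ij}_{xy}=-t\delta_{ij}$, with $t>0$, between nearest neighbors of a periodic bipartite lattice with coordination $z$. In the limit of a large crystal, as $t\to0$,*

$$
U_{eff}-zt(\lambda_++\lambda_-)-O(t^2)\le\Gamma\le U_{eff}-zt(Z_++Z_-)+o(t).\tag{11}
$$

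*One has $Z_\pm\le\lambda_\pm\le MZ_\pm$. Moreover, $\lambda_\pm=Z_\pm$ if either of the two multiplets involved is non-degenerate.*

For the lower bound, take $\mu$ near $E_{n+1}-E_n$. Let class $0$ and the only light class be the ground multiplets with $n$ and $n+1$ electrons, and let all other states be heavy. By strict convexity, $\epsilon$ stays away from zero as $t\to0$. Also $R=O(t)$ and $a_\sigma=zt\lambda_+$. By (iii), the plateau contains a point $E_{n+1}-E_n-zt\lambda_+-O(t^2)$. The lower end is treated in the same way. This half of (11) holds for any lattice and hopping, with $zt\lambda_\pm$ replaced by the corresponding $a_\sigma$.

For the upper bound, first take $\mu$ at the center of the uncoupled plateau. There $k\ge u(1-\Pi_0)$ with $u>0$, where $\Pi_0$ projects on the ground multiplet with $n$ electrons. In any state, let $p_{xy}^2=\langle1-\Pi_0^x\Pi_0^y\rangle$. As $T_{xy}$ has no matrix elements within the range of $\Pi_0^x\Pi_0^y$, we have $|\langle T_{xy}\rangle|\le2\bar tp_{xy}$. Hence

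$$
\mathcal E(nV)-VE_n\ge\sum_{\langle xy\rangle}\min_p\Big(\frac uz\,p^2-2\bar tp\Big)=-\frac{Vz^2\bar t^2}{2u}.\tag{12}
$$

Next, cut the lattice into blocks of side $b$, in $d$ dimensions. Choose $\varphi,\xi$ which attain $Z_\pm$. Put one molecule of each block in $\varphi$, and the others in $\xi$, as in Nagaoka's state [12]. The amplitude to move $\varphi$ along a bond is $\mp tZ_\pm$. A superposition of its positions, uniform for an electron and staggered for a hole, gives each block the energy

$$
e(n\pm1)-ztZ_\pm+O(t/b).
$$

The bonds between blocks contribute nothing. If $\mu$ is in the plateau, this state cannot lie below (12). Therefore

$$
e(n\pm1)\ge ztZ_\pm-O(t/b)-O(b^dt^2).
$$

Letting $b\to\infty$ with $b^dt\to0$ bounds both ends of the plateau, and gives (11).

Finally, $\lambda_\pm\ge Z_\pm$ follows by taking a matrix element between product states, and $\lambda_\pm\le MZ_\pm$ follows from $\|F_i\|^2\le Z_\pm$. If one multiplet is non-degenerate, $\sum_iF_i\otimes F_i^\dagger$ reduces to $\sum_i|f_i\rangle\langle f_i|$ on the other multiplet, where $f_i$ is the image of the single state under $F_i$ or $F_i^\dagger$. The norm of this operator is $Z_\pm$.

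The two bounds in (11) thus agree to first order for a singlet tetraanion. They also agree for a trianion whose neighboring charge states are singlets, although its crystal has an extensive degeneracy at $t=0$.

In a low spin $t_{1u}$ shell without vibrations, each spin orbital has occupation $1/3$ in the $^1S$ term of $p^2$, and $2/3$ in that of $p^4$. Adding or removing an electron from these terms leads to a single $^2P$ term. Hence $(Z_+,Z_-)=(1/3,2/3)$ for $n=4$, and $(2/3,2/3)$ for $n=3$. With $W=2zt$, we find

$$
\Gamma_{n=4}=U_{eff}-\tfrac12W+o(W),\qquad\Gamma_{n=3}=U_{eff}-\tfrac23W+o(W).
$$

The estimates of Ref. [8] are therefore exact to this order, for the hopping of (v).

These results need bands which are narrow compared with the multiplet splittings. Real K$_4$C$_{60}$ is not in that range, and we do not claim to prove that it insulates. The constants in (i) and (10) have not been optimized, and intermolecular electrostatics enters only through $U_0$. The range of (i) is not that of C$_{60}$ either. It should be more relevant to large cages, since $\Delta$ is a correction to the continuum limit, but we have not derived the model for them.

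In summary, shake-up removes from the leading correction to the charge gap every hop which leaves the low lying multiplets. Each of the two ground state amplitudes controls one end of the plateau, so the vanishing of one of them removes only one of the two linear terms. When both vanish, a repulsion of second order in the hopping is enough to make an insulator. This happens in the two-triplet model at small splitting, for all fillings from 3 to 9. It does not happen at the parameters proposed for K$_4$C$_{60}$, where the transition to C$_{60}^{5-}$ is allowed.

&nbsp;

**Table I.** Ground states of (2) at $\Delta=0$, for $A>15B$. One state is listed for each $N$. Those with $12-N$ electrons have $(6-N_a,6-N_b)$, the same term and the same $\kappa_N$. The last column is for the Coulomb interaction, in units of $E_C$.

| $N$ | $(N_a,N_b)$ | term | $\kappa_N$ | $U_{eff}-U_0$ | Coulomb |
|---|---|---|---|---|---|
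| 1 | (1,0) | $^2P$ | $A+5B$ | $10B-2A$ | $-0.4$ |
| 2 | (2,0) | $^1S$ | $20B$ | $A-35B$ | $-0.1$ |
| 3 | (3,0) | $^4S$ | $0$ | $40B$ | $0.4$ |
| 4 | (4,0) | $^1S$ | $20B$ | $-20B$ | $-0.2$ |
| 5 | (2,3) | $^4S$ | $20B$ | $-20B$ | $-0.2$ |
| 6 | (6,0) | $^1S$ | $0$ | $40B$ | $0.4$ |

&nbsp;

[1] F. Guinea, J. González and M. A. H. Vozmediano, *Shake-up effects and intermolecular tunneling in C$_{60}$ ions*, cond-mat/9403083.

[2] J. González, F. Guinea and M. A. H. Vozmediano, Phys. Rev. Lett. **69**, 172 (1992).

[3] F. Guinea, J. González and M. A. H. Vozmediano, *Electronic interactions in fullerene spheres*, cond-mat/9212022.

[4] D. Weinmann, W. Häusler and B. Kramer, Phys. Rev. Lett. **74**, 984 (1995); A. Maignan *et al.*, Phys. Rev. Lett. **93**, 026401 (2004).

[5] A. V. Nikolaev and K. H. Michel, cond-mat/0205392; M. Wierzbowska, M. Lüders and E. Tosatti, cond-mat/0405337.

[6] M. Fabrizio and E. Tosatti, Phys. Rev. B **55**, 13465 (1997); M. Capone, M. Fabrizio, P. Giannozzi and E. Tosatti, Phys. Rev. B **62**, 7619 (2000).

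[7] O. Gunnarsson, E. Koch and R. M. Martin, Phys. Rev. B **54**, R11026 (1996).

[8] M. Granath and S. Östlund, cond-mat/0309032.

[9] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004); R. Fernández, J. Fröhlich and D. Ueltschi, math-ph/0509060.

[10] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[11] J. P. Elliott, Proc. R. Soc. London A **245**, 128 (1958).

[12] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
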